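# Fast perturbation in an interacting lattice Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a two-component lattice Fermi gas crossed by a potential well or barrier at a high velocity $v$. In two and three dimensions the perturbation is a sheet. For the Hubbard model with arbitrary interaction, we prove that the perturbation multiplies the pair correlation function by an explicit phase. At a fixed time after its passage, the error is $O(v^{-2})$ independently of the system size. The energy left behind per site falls off as $v^{-4}$. We determine the coefficient and prove that it is nonzero in the ground state of the attractive chain at every interaction strength and filling, and at nonzero temperature in every dimension. Interactions thus remove the sharp velocity threshold of free fermions. The probability of exciting an attractive chain of $L$ sites is at least of order $\min(1,L/v^4)$, and it is of exactly this order for all but a vanishing fraction of interaction strengths.

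---

An obstacle can pass through a superfluid without dissipation when it is slower than the Landau velocity [1], and critical velocities have been measured by stirring ultracold gases with laser beams [2]. In a lattice the group velocity is bounded, so one may expect a second quiet regime at high velocities. Visuri *et al.* [3] found such a regime in simulations of an attractive Hubbard chain of 100 sites, where a fast potential changed essentially only the phase of the pair correlations. They estimated the phase from a single doublon without hopping, attributed the effect to a lack of available excitations, and asked whether a sheet would act similarly in two dimensions. Here we answer this question affirmatively, with error bounds for the full many-body problem. We also show that the interacting gas absorbs energy at arbitrarily high velocities, and we find the law that governs the absorption.

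Exact results on moving defects have mostly concerned free particles. Bastianello and De Luca showed that a defect faster than the maximum group velocity feels no friction in a number-conserving free Fermi gas, and they left the interacting case open [4]. They also calculated the friction in the Ising chain, where the defect creates free quasiparticles [5]. For general chains with a light cone, they argued that a fast defect carries a comoving steady state, and they noted that an infinitely fast one acts as a global quench [6]. The drag in interacting Bose gases has been calculated in linear response [7]. We expand in neither the interaction nor the height of the potential. The proofs are given in the Supplemental Material below.

We consider a box $\Lambda\subset\mathbb Z^d$ of $|\Lambda|$ sites with open boundaries, and set $\hbar$, the lattice constant and the tunneling energy to one. The Hamiltonian is
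$$
H(t)=H_0+\sum_x V(x_1-vt)\,\hat n_x,\qquad 
H_0=-\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})+UD+\sum_x\varepsilon_x\hat n_x . \tag{1}
$$
Here $D=\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}$, $\hat n_x=\hat n_{x\uparrow}+\hat n_{x\downarrow}$, and $\varepsilon_x$ is a trap. At $t\to-\infty$ the gas is in any stationary state of $H_0$, whose expectation values are denoted by $\langle\cdot\rangle$. We assume that
$$
|V(y)|\le V_0e^{-|y|/\ell},\qquad \ell\ge1,\qquad v\ge 2u\ell, \tag{2}
$$
where $u=16ed$ is a Lieb–Robinson velocity [8]. This includes a Gaussian, or a Lorentzian with truncated tails, of any height. We define
$$
A=\int V(y)\,dy,\qquad \eta=\frac{V_0\ell}{v^2}.
$$
The symbol $\lesssim$ hides a constant that depends only on $d$ and on upper bounds for $|U|$ and for the differences of $\varepsilon_x$ between neighboring sites. It never depends on the size of the box.

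Our first result concerns the pair correlation $C_{xy}(t)$, the expectation value of $\Delta_x^\dagger\Delta_y$ with $\Delta_x=c_{x\downarrow}c_{x\uparrow}$. Let $C^0_{xy}$ be its initial value and let $\theta_x(t)=\int_{-\infty}^tV(x_1-vs)\,ds$. For all $x$, $y$ and $t$,
$$
\big|C_{xy}(t)-e^{2i[\theta_x(t)-\theta_y(t)]}\,C^0_{xy}\big|\lesssim\eta\,(1+t_*)^d . \tag{3}
$$
Here $t_*=\max\{0,\,t-\min(x_1,y_1)/v\}$ is the time since the sheet reached the first of the two sites. The constant in Eq. (3) depends on $d$ alone.

The phase in Eq. (3) is the shift estimated in Ref. [3]. It therefore applies in every dimension, for every interaction and trap, and at any distance $|x-y|$. For a fixed profile, the error is small throughout a wake much shorter than $v^{1+2/d}$. If the height is scaled with $v$ to keep the total phase $2A/v$ fixed, the error at fixed $t_*$ still vanishes as $1/v$.

The deviation from pure phase imprinting is seen in the absorbed energy $\Delta E$, the total change in the expectation value of $H_0$. For a bond $b=(x,x+e_1)$ in the direction of motion, the kinetic energy and the current are
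$$
h_b=-\sum_\sigma(c^\dagger_{x+e_1,\sigma}c_{x\sigma}+\text{h.c.}),\qquad 
j_b=i\sum_\sigma(c^\dagger_{x+e_1,\sigma}c_{x\sigma}-\text{h.c.}).
$$
We write $K=\sum_bh_b$, $I=\sum_bj_b$ and $Q(O)=\langle[O,[H_0,O]]\rangle$. The sheet gives each of these bonds a short pulse of Peierls phase, $a(s)=v^{-1}\int_0^1V(y-vs)\,dy$. With $\kappa=\int\sin a\,ds$ and $\kappa'=\int(\cos a-1)\,ds$, we prove that
$$
\big|\Delta E-\tfrac12Q(\kappa I+\kappa'K)\big|\lesssim|\Lambda|\,\eta^2\,(\eta+\ell/v). \tag{4}
$$
For a fixed profile, $\kappa=A/v^2+O(v^{-4})$ and $\kappa'=O(v^{-3})$. Double commutators of $I$ and $K$ with $H_0$ have norm $\lesssim|\Lambda|$, and hence
$$
\boxed{\ \frac{\Delta E}{|\Lambda|}=\frac{MA^2}{2v^4}+O(v^{-5}),\qquad M=\frac{\langle[I,[H_0,I]]\rangle}{|\Lambda|}\ } \tag{5}
$$
uniformly in the volume. In one dimension, this is the average drag force. By the Kubo formula, $M=\frac2\pi\int_0^\infty\omega^2\,\mathrm{Re}\,\sigma(\omega)\,d\omega$, where $\sigma$ is the optical conductivity.

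It is not evident that $M$ survives in a large system. For $U=0$ and no trap, the current is conserved except at the boundary, so $M\to0$, in agreement with Ref. [4]. The double commutator also vanishes in a uniform BCS state, which is annihilated by $I$. We prove that, without a trap,
$$
\liminf_{|\Lambda|\to\infty}M>0 \tag{6}
$$
in the following two cases:

- (a) the ground state of a chain of $L$ sites, for every $U<0$, with $N_\uparrow=N_\downarrow=N/2$ and $N/L\to n\in(0,2)$;
- (b) the grand canonical state on cubes in any dimension, for every $U\ne0$, every chemical potential and every finite nonzero temperature.

In these cases, a well or barrier with $A\neq0$ has no upper critical velocity. Its drag is nonzero at all large $v$, and the exponent 4 is exact.

Finally, we ask when the entire many-body state is preserved. Let the initial state $\psi_0$ be a nondegenerate ground state at fixed $N_\uparrow$ and $N_\downarrow$. Nondegeneracy holds for $U<0$ and $N_\uparrow=N_\downarrow$ by Lieb's theorem [9]. Let $\mathcal P(t)$ be the probability that the gas is not in the phase-imprinted state $e^{-i\sum_x\theta_x(t)\hat n_x}\psi_0$. The left side of Eq. (3) is at most $2\sqrt{\mathcal P(t)}$. In any dimension, with or without a trap,
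$$
\sup_t\mathcal P(t)\lesssim|\Lambda|\eta^2\big(1+|\Lambda|V_0^2/v^2\big). \tag{7}
$$
Thus, for a fixed profile and $|\Lambda|\ll v^3$, all pair correlations are preserved for all times.

For the chain in case (a), we can identify the exact scale. Fix the filling, a profile with $A\ne0$, and a compact interval $\mathcal U$ of negative interactions. There are positive constants $c_1,c_2,c_3,L_0,v_0$ such that, for $L\ge L_0$ and $v\ge v_0$,
$$
c_1\min(1,L/v^4)\le\mathcal P(\infty)\le c_2\min(1,L/v^4). \tag{8}
$$
The lower bound holds for every $U\in\mathcal U$. The upper bound holds outside a subset of $\mathcal U$, depending on $L$ and $v$, of measure at most $c_3v^{-4}$. The velocity needed to leave the chain unexcited therefore grows as $L^{1/4}$. In longer chains excitations are created, although Eq. (3) still protects the correlations near the perturbation.

In conclusion, phase imprinting by a fast perturbation occurs in the Hubbard model in every dimension. In the interacting gas it is approached through a power law, with a residual drag fixed by a moment of the optical conductivity. Equation (5) could be tested by measuring the heating caused by a light sheet swept through an optical lattice. Our estimates are asymptotic: condition (2) is not optimized and excludes the velocities simulated in Ref. [3], and we have not treated the slow regime. It remains open whether Eq. (6) holds at zero temperature for $d\ge2$, and whether the exceptional set in Eq. (8) can be removed.

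## Supplemental Material

### Gauge transformation and locality

The potential is removed by the standard transformation $G(t)=e^{-i\sum_x\theta_x(t)\hat n_x}$, for which $G^\dagger c_{x\sigma}G=e^{-i\theta_x}c_{x\sigma}$. Transverse bonds are unchanged. On $b=(x,x+e_1)$ we have $\theta_x-\theta_{x+e_1}=a(t-t_b)$ with $t_b=x_1/v$. Therefore
$$
G^\dagger H_0G=H_0+\sum_bp_b(t-t_b),\qquad p_b(s)=j_b\sin a(s)+h_b[\cos a(s)-1].
$$
Write $\tau_t(O)=e^{iH_0t}Oe^{-iH_0t}$. The state at time $t$ is obtained by acting with $G(t)e^{-iH_0t}S(t)$ on the initial state, where
$$
i\partial_tS=P(t)S,\qquad S(-\infty)=1,\qquad P(t)=\sum_b\tau_t\big(p_b(t-t_b)\big).
$$
For any fixed operator $O$,
$$
S(t)^\dagger OS(t)=O+i\int_{-\infty}^tS(t')^\dagger[P(t'),O]S(t')\,dt'. \tag{S1}
$$
We have $\|p_b(s)\|\le2|a(s)|$, and Eq. (2) gives $|a(s)|\le(eV_0/v)e^{-v|s|/\ell}$. Hence
$$
\int|a|e^{u|s|}ds\lesssim\eta,\qquad\int|s||a|e^{u|s|}ds\lesssim\eta\ell/v. \tag{S2}
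$$

For even operators $O,O'$ supported on $X,Y$, the Lieb–Robinson bound [8] states that
$$
\|[\tau_t(O),O']\|\le2|X|\,\|O\|\,\|O'\|\,e^{u|t|-\mathrm{dist}(X,Y)}. \tag{S3}
$$
On-site terms do not affect $u$, since they can be removed in an interaction picture. Each hopping term has norm 2 and overlaps at most $4d$ hopping terms. The usual iteration gives the series $\sum_{m\ge\mathrm{dist}}(16d|t|)^m/m!$, which yields $u=16ed$.

We call an even operator *attached to $b$* if its norm is $\lesssim1$ and it is supported within a distance $\lesssim1$ of $b$. This includes $j_b$, $h_b$ and their commutators with $H_0$ of any fixed order. Only differences of $\varepsilon_x$ enter these commutators, because the particle number is conserved.

Consider bonds $b,b'$ whose left endpoints are a distance $r$ apart, at times $t_b+s$ and $t_{b'}+s'$. The time difference $\delta$ obeys $|\delta|\le r/v+|s|+|s'|$. Since $u/v\le1/2$, attached operators satisfy
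$$
\|[\tau_{\delta'}(O_b),O_{b'}]\|\lesssim w:=e^{u(|s|+|s'|)-r/2}\qquad\text{for }|\delta'|\le|\delta|. \tag{S4}
$$
Let $P^{(m)}$ be the $m$-fold commutator of $P$ with $H_0$. Summing Eq. (S4) over the bonds and using Eq. (S2), we obtain
$$
\iint\|[P^{(m)}(t),P^{(m')}(t')]\|\,dt\,dt'\lesssim|\Lambda|\eta^2\qquad(m,m'\le2). \tag{S5}
$$
For three time-evolved attached operators, $\|[O_3,[O_2,O_1]]\|\lesssim w_{12}$. By the Jacobi identity, this norm is also $\lesssim w_{13}+w_{23}$. The geometric mean of the two bounds is at most $\sqrt{w_{12}}(\sqrt{w_{13}}+\sqrt{w_{23}})$, whose sum over $b_2,b_3$ is $\lesssim e^{u(|s_1|+|s_2|+|s_3|)}$. Thus
$$
\iiint\|[P(t_3),[P(t_2),P^{(1)}(t_1)]]\|\,dt_1dt_2dt_3\lesssim|\Lambda|\eta^3. \tag{S6}
$$

We also need to compare $Z(t)=\int_{-\infty}^tP(t')\,dt'$ with the operator $\bar Z(t)$ obtained by omitting the evolutions $\tau$. Let $B$ be a bilinear form that is invariant under simultaneous evolution of its arguments. Suppose that $|\partial_{\delta'}B(\tau_{\delta'}(O_b),O_{b'})|\lesssim w$ in the setting of Eq. (S4). Removing the time difference from one term then costs $\lesssim(r/v+|s|+|s'|)\,w\,|a(s)a(s')|$. By Eq. (S2),
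$$
|B(Z,Z)-B(\bar Z,\bar Z)|\lesssim|\Lambda|\eta^2\ell/v. \tag{S7}
$$
This use of causality is analogous to Leontovich's extension of the Kramers–Kronig relations [10].

Equations (S5) and (S7) also hold separately for the current part $Z_j$ and the kinetic part $Z_h$ of $Z$, and for their integrands. For the kinetic part they gain a factor $(V_0/v)^2$, since $|\cos a-1|\lesssim|a|V_0/v$.

### Pair correlations and absorbed energy

Since $G^\dagger\Delta_x^\dagger\Delta_yG=e^{2i(\theta_x-\theta_y)}\Delta_x^\dagger\Delta_y$, the left side of Eq. (3) is bounded by applying Eq. (S1) to $O=\tau_t(\Delta^\dagger_x\Delta_y)$. For a bond at distance $r$ from $\{x,y\}$ and a time $t'=t_b+s\le t$,
$$
0\le t-t'\le t_*+(r+1)/v+|s|.
$$
By Eq. (S3), this bond contributes $\lesssim|a(s)|\min\{1,e^{u(t_*+|s|)-r/2}\}$. There are $\lesssim(1+r)^{d-1}$ bonds at distance $r$. The sum over all bonds is therefore
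$$
\lesssim|a(s)|(1+t_*+|s|)^d\lesssim(1+t_*)^d|a(s)|e^{u|s|}.
$$
Integration over $s$ proves Eq. (3). No commutator with $H_0$ was used, so the constant depends only on $d$.

As $t\to\infty$, $G$ becomes a global gauge rotation, so $\Delta E=\langle S^\dagger H_0S-H_0\rangle$ with $S=S(\infty)$. Using Eq. (S1) three times gives
$$
S^\dagger H_0S-H_0=i[Z,H_0]+\iint_{t_2<t_1}[P(t_2),[H_0,P(t_1)]]\,dt_1dt_2+R_3, \tag{S8}
$$
where $Z=Z(\infty)$ and $\|R_3\|\lesssim|\Lambda|\eta^3$ by Eq. (S6).

The first term has zero expectation value by stationarity. The form $Q(O,O')=\langle[O,[H_0,O']]\rangle$ is symmetric, by stationarity and the Jacobi identity, so the second term has expectation value $Q(Z)/2$. Moreover,
$$
\partial_\delta Q(\tau_\delta(O),O')=\langle[\tau_\delta(i[H_0,O]),[H_0,O']]\rangle,
$$
so Eq. (S7) applies to $Q$. Since $\bar Z(\infty)=\kappa I+\kappa'K$, Eq. (4) follows.

### Ground-state sum rules

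For Hermitian $O$ conserving $N_\uparrow$ and $N_\downarrow$, define the moments
$$
m_i(O)=\sum_{l\ne0}(E_l-E_0)^i\,|\langle\psi_l|O|\psi_0\rangle|^2 ,
$$
where $\psi_l$ are the eigenstates of $H_0$ in the sector of $\psi_0$. Then $m_0$ is the variance, $m_1(O)=Q(O)/2$, and $m_3(O)=Q(i[H_0,O])/2$. The Cauchy–Schwarz inequality gives $m_i^2\le m_{i-1}m_{i+1}$.

Let $j(f)=\sum_bf_bj_b$, with real $f_b$ depending only on $x_1$. Because the boundaries are open, $j(f)=i[H_0,\sum_x\Phi_x\hat n_x]$, where $\Phi$ depends only on $x_1$ and $\Phi_{x+e_1}-\Phi_x=f_b$. This gives $\langle j(f)\rangle=0$ and the $f$-sum rule
$$
m_{-1}(j(f))=m_1\Big(\sum_x\Phi_x\hat n_x\Big)=-\frac12\sum_bf_b^2\langle h_b\rangle\le\sum_bf_b^2. \tag{S9}
$$

### Positivity of the coefficient

We prove case (a) uniformly for $U\in\mathcal U$. Since $M\ge0$, suppose that $M\to0$ along a sequence of growing chains whose interactions converge to some $U<0$. Average the ground states over translations and pass to a subsequence on which all local expectation values converge. This defines a translation-invariant state $\Omega$ of the infinite chain. We derive a contradiction in four steps.

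*(i) The state is invariant under the evolution generated by $I$.* The argument is a variant of that of Pitaevskii and Stringari [11]. The function $q(r)=\Omega([j_r,[H_0,j_0]])$ is real and even, vanishes for $|r|>2$, and satisfies $\sum_rq(r)=\lim M=0$. For finitely supported $f$, we average $m_0^2\le m_{-1}m_1$ over translations and use Eq. (S9):
$$
\Omega\big(j(f)^2\big)^2\le\frac12\|f\|_2^2\sum_{b,b'}q(b-b')f_bf_{b'}=-\frac14\|f\|_2^2\sum_{b,b'}q(b-b')(f_b-f_{b'})^2 .
$$
Take $f_b=1$ for $|b|\le2R$, decreasing linearly to zero at $|b|=3R$. Then $\|f\|_2^2=O(R)$ and the last sum is $O(1/R)$. Hence $\Omega(j(f)^2)$ stays bounded as $R\to\infty$.

For a local even Hermitian operator $O$ with translates $O_x$, set
$$
O^{(R)}=\frac1R\sum_{x=1}^R(O_x-O_{x+4R}).
$$
The mean ergodic theorem gives $\Omega\big((O^{(R)})^2\big)\to0$. For large $R$, the first block lies where $f=1$ and the second where $f=0$, so $\Omega([I,O])=\Omega([j(f),O^{(R)}])$. By the Cauchy–Schwarz inequality,
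$$
\Omega([I,O])=0. \tag{S10}
$$

*(ii) The state has the energy of a mixture of quasi-free states.* Free evolution is known to produce quasi-free states under clustering conditions [12]. We need only one four-point identity, which we derive directly. Let $(\gamma^1,\dots,\gamma^4)=(c^\dagger_\uparrow,c_\uparrow,c^\dagger_\downarrow,c_\downarrow)$ and
$$
F(r_1,r_2,r_3,r_4)=\Omega(\gamma^1_{r_1}\gamma^2_{r_2}\gamma^3_{r_3}\gamma^4_{r_4}).
$$
Let $T_i$ increase $r_i$ by one, so that $T_1T_2T_3T_4F=F$. Since $i[I,\gamma_r]=\gamma_{r-1}-\gamma_{r+1}$, Eq. (S10) gives
$$
(T_1T_2-1)(T_1T_3-1)(T_1T_4-1)F=T_1\sum_{i=1}^4(T_i-T_i^{-1})F=0 .
$$
Multiplying by geometric sums replaces the three shifts by any positive powers $x,y,z$. At the origin, the resulting identity reads
$$
\begin{aligned}
F(0,0,0,0)={}&F(x,x,0,0)+F(y,0,y,0)+F(z,0,0,z)\\
&-F(x+y,x,y,0)-F(x+z,x,0,z)-F(y+z,0,y,z)\\
&+F(x+y+z,x,y,z).
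\end{aligned}\tag{S11}
$$

Decompose $\Omega=\int\varphi\,d\nu(\varphi)$ into ergodic translation-invariant states. In such a state, the mean of $\varphi(O_xO')$ over $x$ is $\varphi(O)\varphi(O')$ for even $O,O'$ [13]. The functions $\Gamma_{ij}(r)=\varphi(\gamma^i_r\gamma^j_0)$ are square summable, because $\|\sum_rf_r\gamma^i_r\|=\|f\|_2$. In particular, they tend to zero.

Take Cesàro means in Eq. (S11), first over $x$, then over $y$, and then over $z$. In each $\varphi$, the last four terms factorize, up to sign, into
$$
\Gamma_{12}(y)\Gamma_{34}(y),\quad\Gamma_{12}(z)\Gamma_{34}(-z),\quad\Gamma_{13}(z)\Gamma_{24}(-z),\quad\Gamma_{12}(y+z)\Gamma_{34}(y-z).
$$
All four vanish under the remaining means. By dominated convergence, the first three terms give
$$
\Omega(\hat n_{0\uparrow}\hat n_{0\downarrow})=\int\big[\Gamma_{12}\Gamma_{34}-\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}\big](0)\,d\nu .
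$$
The integrand is Wick's formula in the quasi-free state $\tilde\varphi$ that has the same two-point functions as $\varphi$. Thus $\int\tilde\varphi\,d\nu$ has the same energy and density as $\Omega$.

Let $e(n)$ be the lowest energy per site among translation-invariant states of density $n$. This function is convex. By the usual equivalence of ensembles, $e(n)$ is the energy per site of $\Omega$. The restriction $N_\uparrow=N_\downarrow$ costs nothing, since every spin multiplet with even $N$ has such a member.

Let $\mu$ be the slope of a supporting line of $e$ at $n$. Then $\Omega$ minimizes the energy per site $\mathcal E$ of $H_0-\mu\hat N$ among all translation-invariant states. Consequently, $\nu$-almost every $\tilde\varphi$ is also a minimizer.

*(iii) A quasi-free minimizer is the empty or the full lattice.* As in generalized Hartree–Fock theory [14], a quasi-free state with density $\bar n$, on-site spin $\mathbf s$ and pair amplitude $g$ has
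$$
\mathcal E=\mathcal E_{\rm kin}-\mu\bar n+U\big(\bar n^2/4-|\mathbf s|^2+|g|^2\big).
$$
The admissible two-point functions form a convex set. Averaging them over spin rotations removes $\mathbf s$ and leaves the other terms unchanged. Since $U<0$, a minimizer has $\mathbf s=0$.

A minimizer must also minimize the linearization of $\mathcal E$ over this convex set. The linearization is a BCS Hamiltonian with
$$
\xi_k=-2\cos k-\mu+U\bar n/2,\qquad E(k)=\sqrt{\xi_k^2+U^2|g|^2}.
$$
As $E(k)$ vanishes at no more than two momenta, the state is the vacuum of the quasiparticles $\alpha,\beta$. After a gauge rotation,
$$
c_{k\uparrow}=\cos\vartheta_k\,\alpha_k+\sin\vartheta_k\,\beta^\dagger_{-k},\qquad c_{k\downarrow}=\cos\vartheta_k\,\beta_k-\sin\vartheta_k\,\alpha^\dagger_{-k},
$$
where $\vartheta_k=\vartheta_{-k}\in[0,\pi/2]$ and $\cos2\vartheta_k=\xi_k/E(k)$.

Next, a minimizer among all translation-invariant states satisfies $\tilde\varphi([O,H_0-\mu\hat N])=0$ for every local even Hermitian $O$. Otherwise, a short evolution generated by $\pm\sum_xO_x$ would lower $\mathcal E$. The identity extends by linearity to all quartic $O$ with absolutely summable coefficients.

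Choose $O=\alpha(f_1)\alpha(f_2)\beta(f_3)\beta(f_4)$, with smooth wave packets $f_i(k)$ supported away from the zeros of $E(k)$. This operator annihilates the vacuum, so only the part of $UD$ that creates four quasiparticles contributes. Its Wick contractions factorize into two $2\times2$ determinants, and the identity becomes
$$
U\int d^4k\;\delta_{2\pi}\Big(\sum_ik_i\Big)\prod_if_i(k_i)\,\sin(\vartheta_{k_1}-\vartheta_{k_2})\sin(\vartheta_{k_3}-\vartheta_{k_4})=0,
$$
where $\delta_{2\pi}$ is the periodic delta function. If $\vartheta_k\ne\vartheta_{k'}$, narrow nonnegative packets at $k,k',-k,-k'$ make the integral positive. Hence $\vartheta_k$ is constant. This requires $g=0$ and a fixed sign of $\xi_k$, so the lattice is empty or full.

*(iv) Contradiction.* Steps (ii) and (iii) give $e(n)=Un/2$. On the other hand, one pair on two neighboring sites has energy $(U-\sqrt{U^2+16})/2<U$. Tiling the chain with such dimers shows that $e(1)<U/2$. Since $e(0)=0$ and $e(2)=U$, convexity gives $e(n)<Un/2$ for all $0<n<2$. This proves case (a).

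In case (b), we replace $H_0$ by $H_0-\mu\hat N$, which leaves $M$ unchanged. In a Gibbs state, $Q$ is positive semidefinite on Hermitian operators. Suppose that $M\to0$ along a subsequence, and define $\Omega$ as before. It is now an even Kubo–Martin–Schwinger (KMS) state.

For a local even Hermitian $O$, we have $Q(\sum_xO_x)=O(|\Lambda|)$. The Cauchy–Schwarz inequality for $Q(\sum_xO_x,I)$ therefore gives $\Omega([O,\dot I])=0$, where $\dot I=i[H_0,I]=iU[D,I]$ on the infinite lattice. Thus $\Omega$ is invariant under the evolution generated by the finite-range interaction $\dot I$.

A KMS state on the fermion algebra determines its dynamics uniquely [13], so this evolution commutes with $\tau_t$. In particular, $[H_0,\dot I]=0$ on the two-particle Hilbert space, where all these operators are bounded. There $\tau_t(I)=I+t\dot I$, which forces $\dot I=0$. But $\dot I\Delta^\dagger_x|0\rangle=-iUI\Delta^\dagger_x|0\rangle\neq0$. This proves case (b).

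### Excitation probability

Let $\Pi=1-|\psi_0\rangle\langle\psi_0|$, so that $\mathcal P(t)=\|\Pi S(t)\psi_0\|^2$. The unitary $e^{-iZ(t)}$ is generated by $\int_0^1e^{-i\lambda Z}Pe^{i\lambda Z}d\lambda$, which differs from $P$ by at most $\|[Z,P]\|/2$. Equation (S5) then gives $\|S-e^{-iZ}\|\lesssim|\Lambda|\eta^2$. Also, $\|\Pi e^{-iZ}\psi_0\|\le\|(Z-\langle Z\rangle)\psi_0\|$. Therefore
$$
\mathcal P(t)\lesssim m_0(Z_j)+m_0(Z_h)+(|\Lambda|\eta^2)^2 .
$$
For the upper bounds we may assume $|\Lambda|\eta^2\le1$, since $\mathcal P\le1$.

Let $B$ be the real symmetric bilinear form with $B(O,O)=m_{-1}(O)$. The spectral representation gives
$$
\partial_\delta B(\tau_\delta(O),O')=-\tfrac i2\langle[\tau_\delta(O),O']\rangle ,
$$
so Eq. (S7) applies to $m_{-1}$. The operator $\bar Z_j(t)$ has the form $j(f)$, with $f_b$ depending only on $x_1$ and $|f_b|\lesssim\eta$. Equations (S7) and (S9) give $m_{-1}(Z_j)\lesssim|\Lambda|\eta^2$, and Eq. (S5) gives the same bound for $m_1(Z_j)$. Hence
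$$
m_0(Z_j)\lesssim|\Lambda|\eta^2 .
$$
Neither a gap nor a decay of correlations was assumed. Together with $m_0(Z_h)\le\|Z_h\|^2\lesssim(|\Lambda|\eta V_0/v)^2$, this proves Eq. (7).

At $t=\infty$ we have $\bar Z_h=\kappa'K$. Applying the same moment argument to $Z_h$ yields
$$
\mathcal P(\infty)\lesssim|\Lambda|\eta^2\big[1+(V_0/v)^2\sqrt{1+\chi}\,\big],\qquad\chi=m_{-1}(K)/|\Lambda| . \tag{S12}
$$
In the chain without a trap, $K=H_0-UD$, so second-order perturbation theory gives $\chi=-U^2E_0''(U)/(2L)$. Since $E_0'(U)=\langle D\rangle$ lies in $[0,L]$, the integral $\int_{\mathcal U}\chi\,dU$ is bounded independently of $L$. The set on which $\chi>v^4$ therefore has measure $O(v^{-4})$. Outside this set, Eq. (S12) gives the upper bound in Eq. (8).

For the lower bound, put $\zeta=L/v^4$, and let $c,c'$ denote positive constants that may depend on the profile, $n$ and $\mathcal U$. Equations (5) and (6) give $\Delta E\ge c\,\zeta$ for large $L$ and $v$. On the other hand,
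$$
\Delta E=\langle\Pi S\psi_0|(H_0-E_0)S\psi_0\rangle\le\sqrt{\mathcal P(\infty)}\;\|(S^\dagger H_0S-H_0)\psi_0\| .
$$
Using Eq. (S1) twice, together with Eq. (S5), shows that the last norm is $\lesssim\sqrt{m_2(Z)}+L\eta^2$. Equation (S5) also gives $m_2(Z)\le\sqrt{m_1(Z)m_3(Z)}\lesssim L\eta^2$. Consequently,
$$
\mathcal P(\infty)\ge c'\,\frac{\zeta^2}{(\sqrt\zeta+\zeta)^2}\ge\frac{c'}4\min(1,\zeta),
$$
which completes the proof of Eq. (8).
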